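\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fold}{\mathcal{F}}
\newcommand{\kron}[2]{\left(\frac{#1}{#2}\right)}

\title{Irrationality Exponents and a Uniform Ridout-Type Inequality for All Real and $p$-adic Paperfolding Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every paperfolding number has irrationality exponent two,
whatever the base and the sequence of folding instructions. More precisely,
every paperfolding number $\xi$ in base $b$ satisfies
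\[
    \|qb^n\xi\|\gg_b\frac{1}{q\exp\bigl(66\sqrt{\log q}\bigr)}
    \qquad\text{for all $q\geq1$ and $n\geq0$},
\]
with an explicit constant that depends neither on $n$ nor on the
instructions. In particular, every point of the closure of the orbit of $\xi$
under multiplication by $b$ has irrationality exponent two. The result holds,
with other constants, for a larger class of digit sequences, which contains
the Kronecker symbols $\kron{a}{n}$ with $a\equiv3\pmod4$.

We deduce that the corresponding $p$-adic numbers also have irrationality
exponent two, and that every block of length $L$ in a paperfolding sequence
has $2$-adic complexity $L/2+O(\sqrt L)$.
\end{abstract}

\section{Introduction}

Let $\mathbf f=(f_j)_{j\geq0}$ be a sequence with values in $\{-1,1\}$ and let
$b\geq2$ be an integer. The paperfolding sequence with instructions
$\mathbf f$, and the associated paperfolding number in base $b$, are given by
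\begin{equation} \label{eq:paperfolding}
    c\bigl(2^j(2k+1)\bigr)=(-1)^kf_j\quad(j,k\geq0),
    \qquad
    \xi_c(b)=\sum_{n\geq1}c(n)b^{-n}.
\end{equation}
Constant instructions give the regular paperfolding sequence. The arithmetic
study of the numbers \eqref{eq:paperfolding} goes back to Mend\`es France and
van der Poorten \cite{MendesFrancePoorten1981}. Writing the digits as $0,1$
instead of $-1,1$ changes $\xi_c(b)$ by a rational affine map.

Denote by $\|x\|$ the distance from $x\in\R$ to the nearest integer. The
irrationality exponent $\mu(x)$ of an irrational $x$ is the supremum of those
$\mu$ for which $\|qx\|<q^{1-\mu}$ has infinitely many solutions $q\geq1$. It
is always at least two, with equality for almost all $x$. We are concerned
with the question whether
\begin{equation} \label{eq:question}
    \mu\bigl(\xi_c(b)\bigr)=2
    \qquad\text{for every $\mathbf f$ and every $b\geq2$.}
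\end{equation}
Restrictions on the digits as strong as \eqref{eq:paperfolding} often produce
very good rational approximations, so metric results give no indication of the
answer.

The regular sequence has received much attention. Upper bounds for its
exponent were found by Adamczewski and Rivoal \cite{AdamczewskiRivoal2009} and
by Coons and Vrbik \cite{CoonsVrbik2012}. Guo, Wu and Wen \cite{GuoWuWen2014}
then proved \eqref{eq:question} in this case. They computed Hankel
determinants modulo two and applied the method of Pad\'e approximation by which
Bugeaud \cite{Bugeaud2011} had treated the Thue--Morse numbers. That method was
extended to many Mahler functions by Bugeaud, Han, Wen and Yao
\cite{BugeaudHanWenYao2016} and by Badziahin \cite{Badziahin2019}, and to
$p$-adic values by Bugeaud and Yao \cite{BugeaudYao2017}. These works start
from a single functional equation with rational coefficients, so they can reach
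only countably many of the sequences \eqref{eq:paperfolding}. As far as we
know, \eqref{eq:question} has remained open for general instructions.

Theorem~\ref{thm:main} below settles \eqref{eq:question}. It gives, for every
paperfolding sequence $c$, the effective estimate
\begin{equation} \label{eq:intro-main}
    \|qb^n\xi_c(b)\|\gg_b\frac{1}{q\exp\bigl(66\sqrt{\log q}\bigr)}
    \qquad(q\geq1,\ n\geq0).
\end{equation}
Even for the regular sequence and $n=0$ this is sharper than the result of
\cite{GuoWuWen2014}. For comparison, the measure obtained by Badziahin and
Zorin \cite{BadziahinZorin2020} for the Thue--Morse constant has
$\sqrt{\log q\log\log q}$ in the exponential. The theorem also covers the
numbers $\sum_{n\geq1}\kron{a}{n}b^{-n}$ with $a\equiv3\pmod4$. These are the
values of $a$ for which the Kronecker symbol is not periodic; see Allouche and
Goldmakher \cite{AlloucheGoldmakher2018}.

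The main feature of \eqref{eq:intro-main} is that its right-hand side does not
involve $n$. For an algebraic irrational $x$, Ridout's theorem
\cite{Ridout1957} yields
$\|qb^nx\|\gg q^{-1}(qb^n)^{-\varepsilon}$ with an ineffective constant. If
$x$ is normal, as is expected, then the factor $b^{-n\varepsilon}$ cannot be
removed. When $b=p$ is prime, \eqref{eq:intro-main} is a lower bound for the
product in the $p$-adic Littlewood conjecture of de Mathan and Teuli\'e
\cite{deMathanTeulie2004}, namely
\begin{equation} \label{eq:intro-littlewood}
    q|q|_p\|q\xi_c(p)\|\gg_p\exp\Bigl(-66\sqrt{\log(q|q|_p)}\Bigr)
    \qquad(q\geq1).
\end{equation}
It depends only on the part of $q$ prime to $p$. We stress that it does not
give a counterexample to that conjecture.

For power series, bounds that are uniform in the shift are known. Adiceam,
Nesharim and Lunnon \cite{AdiceamNesharimLunnon2021} showed that the regular
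paperfolding series violates the $t$-adic Littlewood conjecture in
characteristic three. Lai and Sprang \cite{LaiSprang2026} treated all odd
characteristics by a descent which separates even and odd powers of $t$.
Badziahin, Pavlenkov and Zorin \cite{BadziahinPavlenkovZorin2026} showed that
this descent allows independent parameters at each dyadic scale. Our
Lemma~\ref{lem:descent} is a version of their argument over $\Q$, and the
passage from series to numbers follows the plan of \cite{Bugeaud2011}. The
remaining ingredient is Lemma~\ref{lem:minors}, by which the Hankel minors of
order $N$ grow at most exponentially in $N$, uniformly in the shift.

Finally, we consider the $p$-adic integers with the same digits. Reading the
digits backwards, we show in Theorem~\ref{thm:padic} that they satisfy an
estimate similar to \eqref{eq:intro-main}. For $p=2$ this determines the
$2$-adic complexity of every block of a paperfolding sequence up to an error of
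the order of the square root of its length.

\paragraph{Further questions.}
We do not know the true size of the error term in \eqref{eq:intro-main}. Can
$\exp(66\sqrt{\log q})$ be replaced by a power of $\log q$? One may also ask
whether $q^{1+\varepsilon}|q|_p\|q\xi_c(b)\|$ is bounded away from zero when the
prime $p$ does not divide $b$. Our method says nothing about such primes.

\section{Rational Approximation to Real Paperfolding Numbers}
\subsection{Folding sequences, notation and the main result}

Fix positive integers $M$ and $A$, and a non-constant monic divisor
$G\in\Z[x]$ of $x^M+1$. By a \emph{pattern} we mean a sequence $u:\Z\to\Z$
such that
\begin{equation} \label{eq:pattern}
    u(k+M)=-u(k),\qquad |u(k)|\leq A\qquad(k\in\Z),
\end{equation}
and whose minimal polynomial is $G$. The last condition means that a polynomial
$F=\sum_iF_ix^i\in\Q[x]$ satisfies $\sum_iF_iu(k+i)=0$ for all $k\in\Z$ if and
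only if $G\mid F$. Let $\Fold=\Fold(M,A,G)$ be the set of all sequences
$c=(c(n))_{n\geq1}$ of the form
\begin{equation} \label{eq:class}
    c\bigl(2^j(2k+1)\bigr)=u_j(k)\qquad(j,k\geq0),
\end{equation}
where $u_0,u_1,\ldots$ are arbitrary patterns. For $c\in\Fold$ we define
$\xi_c(b)$ by the series in \eqref{eq:paperfolding}.

If $M$ is a power of two, then $x^M+1$ is irreducible, and every non-zero
sequence satisfying \eqref{eq:pattern} is a pattern. In particular,
$\Fold(1,1,x+1)$ is the set of paperfolding sequences. If $a\equiv3\pmod4$,
then quadratic reciprocity gives
\[
    \kron{a}{2^j(2k+1)}=\kron{a}{2}^{j}u(k),
    \qquad
    u(k)=(-1)^k\kron{2k+1}{|a|}.
\]
Here $\kron a2=\pm1$, $u(0)=1$ and $u(k+|a|)=-u(k)$. Hence the sequence
$n\mapsto\kron an$ belongs to $\Fold(|a|,1,G)$, where $G$ is the minimal
polynomial of $u$.

Throughout the paper we write
\begin{equation} \label{eq:constants}
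    T=2M,\qquad H=34AM,\qquad C=44M+6\log H,
\end{equation}
and
\begin{equation} \label{eq:Psi}
    \Psi_b(q)=(bH^8)^{22M}\exp\bigl(C\sqrt{\log q}\bigr).
\end{equation}
For paperfolding sequences, $C=44+6\log34<66$.

Two properties of $\Fold$ follow at once from the definition. First, it is
stable under the map $\sigma$ given by $(\sigma c)(n)=c(2n)$. Secondly, for
$c\in\Fold$ and $J\geq0$,
\begin{equation} \label{eq:periodicity}
    c(n+2^JT)=c(n)\qquad\text{whenever }2^J\nmid n.
\end{equation}
Indeed, if $n=2^j(2k+1)$ with $j<J$, then adding $2^JT$ to $n$ adds
$2^{J-j}M$ to $k$, and $u_j$ has period $2M$.

\begin{theorem} \label{thm:main}
Let $c\in\Fold$ and let $b\geq2$ be an integer. Then
\begin{equation} \label{eq:main}
    \|qb^n\xi_c(b)\|\geq\frac{1}{q\Psi_b(q)}
    \qquad\text{for all integers $q\geq1$ and $n\geq0$.}
\end{equation}
\end{theorem}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}. Let us first draw
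two consequences.

\begin{corollary} \label{cor:exponent}
Let $X_b$ be the closure in $\R/\Z$ of the set
$\{b^n\xi_c(b):c\in\Fold,\ n\geq0\}$. Every $y\in X_b$ is irrational and has
$\mu(y)=2$. In particular, \eqref{eq:question} holds, and
$\sum_{n\geq1}\kron anb^{-n}$ has irrationality exponent two for every
$a\equiv3\pmod4$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:exponent}]
For each $q$ the inequality $\|qy\|\geq1/(q\Psi_b(q))$ defines a closed set,
which contains $X_b$ by \eqref{eq:main}. It remains to note that
$\Psi_b(q)=q^{o(1)}$ as $q\to\infty$.
\end{proof}

Let $\varphi_b(n)=\sum_in_ib^{-i-1}$, where $n=\sum_in_ib^i$ is the base-$b$
expansion of $n$. For an algebraic irrational $x$, Drmota, Hofer and Larcher
\cite{DrmotaHoferLarcher2017} deduced from Ridout's theorem that the
Halton--Kronecker sequence $(\varphi_b(n),\{nx\})$ has discrepancy
$O(N^{-1+\varepsilon})$. For our numbers the bound is effective and has an
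explicit error term.

\begin{corollary} \label{cor:discrepancy}
Let $c\in\Fold$ and $N\geq2$. The star discrepancy $D_N^*$ of the points
$(\varphi_b(n),\{n\xi_c(b)\})$, $0\leq n<N$, satisfies
\begin{equation} \label{eq:discrepancy}
    ND_N^*\ll_b\Psi_b(N)(\log N)^2.
\end{equation}
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:discrepancy}]
Let $m\geq0$, and let $a_k$ and $q_k$ be the partial quotients and the
denominators of the convergents of $\theta=b^m\xi_c(b)$. If $q_k\leq N$, then
$a_{k+1}\leq(q_k\|q_k\theta\|)^{-1}\leq\Psi_b(N)$. We use the classical bound
for discrepancy by the sum of the partial quotients
\cite[Chapter~2, Section~3]{KuipersNiederreiter1974}. It shows that, for
$L\leq N$ and any arc $I\subseteq\R/\Z$, the number of $0\leq j<L$ with
$j\theta\in I$ is $L|I|+O(\Psi_b(N)\log N)$.

The point $\varphi_b(n)$ lies in a given $b$-adic interval of length $b^{-m}$
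exactly when $n$ lies in a certain residue class modulo $b^m$. Every interval
$[0,x)\subseteq[0,1)$ is a disjoint union of $O_b(\log N)$ such intervals with
$b^m\leq N$ and of a remainder, which has length $O_b(1/N)$ and contains
$O_b(1)$ of the points $\varphi_b(n)$. Adding the errors gives
\eqref{eq:discrepancy}.
\end{proof}

\subsection{A zero estimate by descent}

Put $h=\deg G\leq M$ and write $M=2^sM'$ with $M'$ odd. In terms of cyclotomic
polynomials,
\[
    G(x)=\prod_{e\in I}\Phi_{2^{s+1}e}(x)=\prod_{e\in I}\Phi_{2e}(x^{2^s})
\]
for some set $I$ of divisors of $M'$. Consequently,
\begin{equation} \label{eq:G-squared}
    G(t^2)=\prod_{e\in I}\Phi_{2^{s+2}e}(t)
\end{equation}
is a product of distinct irreducible polynomials, each of which is even. Define
\[
    E(x)=\prod_{e\in I}\Phi_e(x^{2^s}),
    \qquad
    D(t)=E(t^2).
\]
The polynomial $E$ has degree $h$ and divides $x^M-1$, so it is coprime to $G$.
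Since $\Phi_e(y)\Phi_{2e}(y)=\Phi_e(y^2)$ for odd $e$, we also have
\begin{equation} \label{eq:EG}
    E(x)G(x)=D(x).
\end{equation}

For $c\in\Fold$ with patterns $u_j$, define linear functionals
$L_c:t\Q[t]\to\Q$ and $\ell_c:\Q[x]\to\Q$ by
\[
    L_c(t^n)=c(n),\qquad \ell_c(x^k)=u_0(k).
\]
The functional $\ell_c$ vanishes on all multiples of $G$. If $F\in t\Q[t]$ is
written as $F=F_0(t^2)+tF_1(t^2)$, then $F_0(0)=0$, and \eqref{eq:class} gives
\begin{equation} \label{eq:splitting}
    L_c(DF)=L_{\sigma c}(EF_0)+\ell_c(EF_1).
\end{equation}
The \emph{width} of a non-zero polynomial is the difference between the largest
and the smallest exponent occurring in it.

The next proof follows the descent of \cite[Section~3]{LaiSprang2026}. As in
\cite[Section~3.2]{BadziahinPavlenkovZorin2026}, the minimal counterexample is
taken over the whole family. The irreducibility of the factors in
\eqref{eq:G-squared} replaces the quadratic non-residues used there.

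\begin{lemma} \label{lem:descent}
Let $c\in\Fold$ and let $U\in t\Q[t]$ be a non-zero polynomial of width $w$.
Then
\begin{equation} \label{eq:descent}
    L_c(t^iDU)\ne0\qquad\text{for some }0\leq i\leq w+2h-1.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
Suppose that \eqref{eq:descent} fails for some pair $(c,U)$, and take such a
pair with $w$ as small as possible. By linearity,
\begin{equation} \label{eq:vanishing}
    L_c(DUV)=0\qquad\text{for all $V\in\Q[t]$ with $\deg V\leq w+2h-1$.}
\end{equation}
Let $m\geq1$ be the smallest exponent in $U$, and choose
$\varepsilon\in\{0,1\}$ so that $m+\varepsilon=2g+1$ is odd.

We first show that $G(t^2)$ divides $U$. Write $U(t)U(-t)=t^{2m}R(t^2)$ with
$R\in\Q[x]$. For $0\leq i<h$, the polynomial
\[
    V_i=t^{\varepsilon+2i-m}U(-t)
\]
has degree $w+\varepsilon+2i\leq w+2h-1$, and $UV_i=t\cdot t^{2(g+i)}R(t^2)$
contains only odd powers of $t$. Hence \eqref{eq:splitting} and
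\eqref{eq:vanishing} give
\begin{equation} \label{eq:h-zeros}
    \ell_c(x^{g+i}ER)=0\qquad(0\leq i<h).
\end{equation}
Write $ER=\sum_j\gamma_jx^j$. The two-sided sequence
$k\mapsto\sum_j\gamma_ju_0(k+j)$ satisfies the linear recurrence with
characteristic polynomial $G$, and it has $h$ consecutive zeros by
\eqref{eq:h-zeros}. As $G(0)\ne0$, it vanishes identically. Since $G$ is the
minimal polynomial of $u_0$, we obtain $G\mid ER$, and therefore $G\mid R$.
Thus each factor in \eqref{eq:G-squared} divides $U(t)$ or $U(-t)$. Being even,
it divides $U(t)$ in both cases. It follows that
\[
    U=G(t^2)W,
\]
where $W\in t\Q[t]$ has smallest exponent $m$ and width $w-2h\geq0$.

Now put $\delta=1-\varepsilon$ and write
\[
    t^\delta W=W_0(t^2)+tW_1(t^2).
\]
The smallest exponent $m+\delta$ on the left is even and positive. Hence
$W_0\ne0$ and $W_0(0)=0$, and the width $w'$ of $W_0$ satisfies
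\begin{equation} \label{eq:smaller-width}
    2w'\leq w-2h.
\end{equation}
Let $0\leq i\leq w'+2h-1$. By \eqref{eq:smaller-width} we have
$\delta+2i\leq w+2h-1$, so we may take $V=t^{\delta+2i}$ in
\eqref{eq:vanishing}. Using \eqref{eq:splitting} and \eqref{eq:EG}, we find
\[
    0=L_{\sigma c}(x^iEGW_0)+\ell_c(x^iEGW_1)=L_{\sigma c}(x^iDW_0).
\]
So \eqref{eq:descent} also fails for the pair $(\sigma c,W_0)$. Since $w'<w$,
this contradicts the choice of $(c,U)$.
\end{proof}

For $c\in\Fold$ and $m\geq0$, consider the Laurent series
\begin{equation} \label{eq:Theta}
    \Theta_{c,m}(t)=\sum_{n\geq1}c(m+n)t^{-n}\in\Q((t^{-1})).
\end{equation}
We shall use the following standard facts about the continued fraction of an
irrational series $\Theta\in\Q((t^{-1}))$. Its convergents $P_k/Q_k$, $k\geq0$,
are in lowest terms, and the degrees $N_k=\deg Q_k$ satisfy
$0=N_0<N_1<\cdots$. Moreover,
\begin{equation} \label{eq:convergents}
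    \deg(Q_k\Theta-P_k)=-N_{k+1},
    \qquad
    P_{k+1}Q_k-P_kQ_{k+1}\in\Q^\times.
\end{equation}
These properties are preserved when a pair $(P_k,Q_k)$ is multiplied by a
non-zero rational number.

\begin{corollary} \label{cor:gaps}
The series $\Theta_{c,m}$ is irrational, and the degrees of the denominators of
its convergents satisfy
\begin{equation} \label{eq:gaps}
    N_{k+1}\leq N_k+2T\qquad(k\geq0).
\end{equation}
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:gaps}]
Let $Q\in\Q[t]$ be non-zero of degree $N$. For $n\geq1$, the coefficient of
$t^{-n}$ in $Q\Theta_{c,m}$ is $L_c(t^{m+n}Q)$. Apply Lemma~\ref{lem:descent}
to $U=t^{m+1}Q$, whose width is at most $N$. As $\deg D=2h$, the polynomial
$t^iDU$ in \eqref{eq:descent} is a linear combination of the polynomials
$t^{m+n}Q$ with $1\leq n\leq N+4h$. Hence the coefficient of $t^{-n}$ in
$Q\Theta_{c,m}$ is non-zero for some $1\leq n\leq N+4h\leq N+2T$. This proves
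irrationality, and taking $Q=Q_k$ gives \eqref{eq:gaps}.
\end{proof}

\subsection{An exponential bound for Hankel minors}

Hadamard's inequality bounds a determinant of order $N$ with bounded entries by
$\exp(O(N\log N))$. For our sequences the periodicity \eqref{eq:periodicity}
removes the logarithm.

\begin{lemma} \label{lem:minors}
Let $c\in\Fold$, $m\geq0$ and $N\geq1$. Every minor of order $N$ of the matrix
\begin{equation} \label{eq:hankel}
    \bigl(c(m+i+k)\bigr)_{1\leq i\leq N,\ 0\leq k\leq N}
\end{equation}
has absolute value at most $H^N$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:minors}]
For each $i$ with $T<i\leq N$, choose $J\geq0$ with $2^JT<i\leq2^{J+1}T$ and
subtract the original row $i-2^JT$ from row $i$. This amounts to multiplying
\eqref{eq:hankel} on the left by a lower triangular matrix with ones on the
diagonal, so the minors of order $N$ do not change.

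By \eqref{eq:periodicity}, an entry of the new row $i$ can be non-zero only if
$2^J\mid m+i+k$. The number of such $k$ is at most
\[
    \frac{N}{2^J}+1\leq\frac{2TN}{i}+1\leq\frac{3TN}{i},
\]
and each entry has absolute value at most $2A$. Thus the new row $i$ has
$\ell^1$-norm at most $6ATN/i$. The same bound holds for the unchanged rows
$i\leq T$, whose norms are at most $A(N+1)\leq2AN$. A determinant is bounded by
the product of the $\ell^1$-norms of its rows. Hence each minor is at most
\[
    (6AT)^N\frac{N^N}{N!}\leq(6eAT)^N\leq(17AT)^N=H^N
\]
in absolute value.
\end{proof}

\begin{corollary} \label{cor:heights}
The convergents of $\Theta_{c,m}$ can be normalised so that
$P_k,Q_k\in\Z[t]$ and all coefficients of $Q_k$ have absolute value at most
$H^{N_k}$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:heights}]
Take $Q_0=1$ and $P_0=0$. Let $k\geq1$ and $N=N_k$. The kernel of
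\eqref{eq:hankel} consists of the coefficient vectors of those $Q\in\Q[t]$ with
$\deg Q\leq N$ for which $\deg(Q\Theta_{c,m}-P)<-N$ for some $P\in\Q[t]$. By
\eqref{eq:convergents} it contains $Q_k$. For any such $Q$, the polynomial
\[
    QP_k-Q_kP=Q_k(Q\Theta_{c,m}-P)-Q(Q_k\Theta_{c,m}-P_k)
\]
has negative degree, and so it is zero. As $P_k$ and $Q_k$ are coprime, $Q$ is
a scalar multiple of $Q_k$. The matrix \eqref{eq:hankel} therefore has rank
$N$, and its kernel is spanned by the vector of its signed minors of order $N$.
We take these minors as the coefficients of $Q_k$ and apply
Lemma~\ref{lem:minors}. Finally, $P_k$ is the polynomial part of
$Q_k\Theta_{c,m}$, so it has integer coefficients.
\end{proof}

\subsection{Approximation in a large base}

When the base is much larger than $H$, the size of the coefficients in
Corollary~\ref{cor:heights} has little effect on the values of the convergents.

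\begin{lemma} \label{lem:large-base}
Let $c\in\Fold$, let $B\geq H^4$ be an integer, and put
$\vartheta=6\log H/\log B$. Then
\begin{equation} \label{eq:large-base}
    \|qB^m\xi_c(B)\|\geq B^{-5T-2}q^{-1-\vartheta}
    \qquad\text{for all integers $q\geq1$ and $m\geq0$.}
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:large-base}]
Put $\eta=\Theta_{c,m}(B)$, so that $\eta\equiv B^m\xi_c(B)\pmod1$. Let $N$ be
the smallest positive integer with
\begin{equation} \label{eq:choice-N}
    (B/H^2)^N\geq qH^{4T}.
\end{equation}
Then $(B/H^2)^{N-1}<qH^{4T}$. Since
$\log(B/H^2)\geq\frac12\log B\geq2\log H$, this implies
\begin{equation} \label{eq:N-bounds}
    B^N\leq qBH^{2N+4T},
    \qquad
    N\leq1+2T+\frac{2\log q}{\log B}.
\end{equation}

Normalise the convergents of $\Theta_{c,m}$ as in
Corollary~\ref{cor:heights}, and choose $k$ with $N_k\leq N<N_{k+1}$. By
\eqref{eq:gaps}, $N_{k+1}\leq N+2T$. Put $K=H^{N+2T}$ and let
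$i\in\{k,k+1\}$. The coefficients of $Q_i$ are bounded by $K$, so
\begin{equation} \label{eq:Q-bound}
    |Q_i(B)|\leq2KB^{N+2T}.
\end{equation}
By \eqref{eq:convergents}, the series $Q_i\Theta_{c,m}-P_i$ involves only
powers $t^{-n}$ with $n>N$. Its coefficients are bounded by
$(N+2T+1)AK$, which is at most $K^2/2$ because $H\geq34A$. Together with
\eqref{eq:choice-N}, this gives
\begin{equation} \label{eq:error-bound}
    |Q_i(B)\eta-P_i(B)|\leq\tfrac12K^2B^{-N}\leq\frac1{2q}.
\end{equation}

Let $r$ be an integer nearest to $q\eta$. By the second relation in
\eqref{eq:convergents}, the two integer vectors $(Q_i(B),P_i(B))$ are linearly
independent. Hence $rQ_i(B)-qP_i(B)\ne0$ for at least one $i\in\{k,k+1\}$, and
for this $i$ we have
\[
    1\leq|rQ_i(B)-qP_i(B)|
    \leq q|Q_i(B)\eta-P_i(B)|+|Q_i(B)|\,\|q\eta\|.
\]
From \eqref{eq:N-bounds}, \eqref{eq:Q-bound} and \eqref{eq:error-bound} we
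conclude that $\|q\eta\|>0$ and
\[
    \|q\eta\|^{-1}
    \leq4KB^{N+2T}
    \leq4qB^{2T+1}H^{3N+6T}
    \leq4H^{12T+3}B^{2T+1}q^{1+\vartheta}.
\]
As $4H^{12T+3}\leq H^{12T+4}\leq B^{3T+1}$, this proves
\eqref{eq:large-base}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

Fix $q\geq1$ and $n\geq0$. Let $J\geq0$ be the smallest integer for which
$B=b^{2^J}$ satisfies
\begin{equation} \label{eq:B-lower}
    B\geq H^4\exp\bigl(\sqrt{\log q}\bigr).
\end{equation}
Either $B=b$, or $B$ is smaller than the square of the right-hand side. In both
cases
\begin{equation} \label{eq:B-upper}
    B\leq bH^8\exp\bigl(2\sqrt{\log q}\bigr).
\end{equation}

Put $c'=\sigma^Jc\in\Fold$. Separating the indices divisible by $2^J$, we write
\[
    \xi_c(b)=\rho+\xi_{c'}(B),
    \qquad
    \rho=\sum_{2^J\nmid\nu}c(\nu)b^{-\nu}.
\]
By \eqref{eq:periodicity}, the coefficients of the series for $\rho$, completed
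by zeros, form an integer sequence of period $2^JT$. Therefore
$(B^T-1)\rho\in\Z$.

Write $n=2^Jm+l$ with $0\leq l<2^J$, and put
\[
    q'=qb^l(B^T-1)\leq qB^{T+1}.
\]
Then
\begin{equation} \label{eq:change-of-base}
    (B^T-1)qb^n\xi_c(b)\equiv q'B^m\xi_{c'}(B)\pmod1.
\end{equation}
We apply Lemma~\ref{lem:large-base} to $c'$ and $q'$. Since
$\vartheta\leq3/2$ and $T\geq2$, it follows from \eqref{eq:change-of-base} that
\begin{align} \label{eq:before-optimising}
    \|qb^n\xi_c(b)\|
    &\geq B^{-T}\|q'B^m\xi_{c'}(B)\| \notag\\
    &\geq B^{-6T-2}\bigl(qB^{T+1}\bigr)^{-1-\vartheta} \notag\\
    &\geq B^{-(17T+9)/2}q^{-1-\vartheta}
     \geq B^{-11T}q^{-1-\vartheta}.
\end{align}
By \eqref{eq:B-lower} and \eqref{eq:B-upper},
\[
    q^{\vartheta}\leq\exp\bigl(6\log H\sqrt{\log q}\bigr),
    \qquad
    B^{11T}\leq(bH^8)^{22M}\exp\bigl(44M\sqrt{\log q}\bigr).
\]
The product of these two bounds is $\Psi_b(q)$, and so
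\eqref{eq:before-optimising} gives \eqref{eq:main}. The theorem is proved.

\begin{remark}
The proof uses the convergents of $\Theta_{\sigma^Jc,m}$, where $J$ depends on
$q$ and $m$ depends on $n$. For a non-automatic $c$ the sequences $\sigma^Jc$
are pairwise distinct. Thus the uniformity of Corollaries~\ref{cor:gaps}
and~\ref{cor:heights} over $\Fold$ is needed even for \eqref{eq:question}.
\end{remark}

\section{Rational Approximation to $p$-adic Paperfolding Numbers}
\subsection{The reversal argument}

Let $p$ be a prime. For $c\in\Fold$ and $n\geq1$ put
\begin{equation} \label{eq:beta}
    \beta_{c,n}=\sum_{k\geq0}c(n+k)p^k\in\Z_p.
\end{equation}
The irrationality exponent of an irrational $\beta\in\Z_p$ is the supremum of
those $\mu$ for which $|q\beta-r|_p<\max\{|q|,|r|\}^{-\mu}$ has infinitely many
solutions $(q,r)\in\Z^2\setminus\{0\}$. By the pigeonhole principle it is at
least two.

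\begin{theorem} \label{thm:padic}
Let $c\in\Fold$ and $n\geq1$. For all integers $q\geq1$ and $r$,
\begin{equation} \label{eq:padic}
    |q\beta_{c,n}-r|_p\geq\frac{1}{q(|r|+Aq)\Psi_p(q)}.
\end{equation}
In particular, $\beta_{c,n}$ is irrational and has irrationality exponent two.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:padic}]
Let $u_j$ be the patterns of $c$, and put $u_j^*(k)=u_j(-k-1)$. The polynomial
$G$ is a product of cyclotomic polynomials of even order, so it coincides with
its reciprocal. Hence each $u_j^*$ is a pattern, and these patterns define a
sequence $c^*\in\Fold$. We claim that
\begin{equation} \label{eq:reversal}
    c^*(2^JT-\nu)=c(\nu)\qquad(1\leq\nu<2^J).
\end{equation}
Indeed, let $\nu=2^j(2k+1)$, so that $j<J$. Then
$2^JT-\nu=2^j(2k'+1)$ with $k'=2^{J-j}M-k-1$, and
$u_j^*(k')=u_j(k-2^{J-j}M)=u_j(k)$.

Suppose that $|q\beta_{c,n}-r|_p\leq p^{-L}$ for an integer $L\geq0$. Then
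\begin{equation} \label{eq:congruence}
    qY\equiv r\pmod{p^L},
    \qquad\text{where }Y=\sum_{k=0}^{L-1}c(n+k)p^k.
\end{equation}
Choose $J$ with $2^J>n+L$ and put $m=2^JT-n-L$. By \eqref{eq:reversal}, we have
$c^*(m+i)=c(n+L-i)$ for $1\leq i\leq L$. Consequently,
\[
    p^m\xi_{c^*}(p)\equiv\frac{Y}{p^L}+z\pmod1,
    \qquad\text{where }|z|\leq Ap^{-L}.
\]
Combining this with \eqref{eq:congruence} and Theorem~\ref{thm:main}, we obtain
\[
    \frac1{q\Psi_p(q)}\leq\|qp^m\xi_{c^*}(p)\|\leq\frac{|r|+Aq}{p^L}.
\]
Thus $L$ is bounded, so $q\beta_{c,n}\ne r$. Taking
$p^{-L}=|q\beta_{c,n}-r|_p$ gives \eqref{eq:padic}. The pairs with $q=0$
satisfy $|r|_p\geq1/|r|$, and the assertion about the exponent follows.
\end{proof}

\subsection{The $2$-adic complexity of paperfolding blocks}

The $2$-adic complexity of a binary word $s_0\ldots s_{L-1}$ is the minimum of
$\log_2\max\{|q|,|r|\}$ over all integers $q,r$ such that $q$ is odd and
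\begin{equation} \label{eq:complexity}
    q\sum_{k=0}^{L-1}s_k2^k\equiv r\pmod{2^L}.
\end{equation}

\begin{corollary} \label{cor:complexity}
Let $c$ be a paperfolding sequence, let $n,L\geq1$, and put
$s_k=(1+c(n+k))/2$. Then the $2$-adic complexity of $s_0\ldots s_{L-1}$ is
\[
    \frac L2+O\bigl(\sqrt L\bigr),
\]
where the implied constant is absolute.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:complexity}]
The solutions $(q,r)\in\Z^2$ of \eqref{eq:complexity}, with no restriction on
the parity of $q$, form a lattice of determinant $2^L$. Let $(q,r)$ be a
shortest non-zero vector of this lattice in the maximum norm, and let
$\lambda$ be its norm. By Minkowski's theorem, $\lambda\leq2^{L/2}<2^L$. Hence
$q\ne0$, and we may assume that $q\geq1$.

In $\Z_2$ we have $\sum_{k\geq0}s_k2^k=(\beta_{c,n}-1)/2$. Therefore
\eqref{eq:complexity} gives $|q\beta_{c,n}-(2r+q)|_2\leq2^{-L-1}$, and
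\eqref{eq:padic} yields
\[
    2^{L+1}\leq4\lambda^2\Psi_2(2^{L/2}).
\]
Thus $\log_2\lambda\geq L/2-O(\sqrt L)$, which is the required lower bound.

For the upper bound, note that the lattice has a reduced basis whose vectors
have norm $O(2^L/\lambda)$. It also contains a vector with $q=1$, so one of the
two basis vectors has odd first coordinate. This vector shows that the
complexity is at most $L/2+O(\sqrt L)$.
\end{proof}

\end{document}
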